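# Least amplitude of a periodic force of any shape for horseshoe chaos in the Duffing oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of horseshoe chaos in the oscillator $\ddot x+\alpha\dot x-x+x^3=F(t)$ is determined for weak damping, with the shape and period of the force left free. The least amplitude that can create a horseshoe is $\frac{\pi}{3}(2/3)^{1/4}\alpha^{3/2}(1+o(1))$ as $\alpha\to0$. Every Melnikov threshold of the hilltop saddle is at least $\sqrt2\,\alpha/3$, and so exceeds this value by an unbounded factor. Below the new threshold, every solution approaches one of three solutions, whatever the force. Above it, a train of square-wave bursts produces horseshoes and strange attractors. Sharp thresholds are also obtained for bursts of sine, saw-tooth, rectified sine and modulus of sine waves. A second, non-resonant periodic force is shown not to lower the threshold, even when it is much stronger than the first.

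## 1. Introduction

The amplitude at which a driven oscillator becomes chaotic depends on the shape of the drive. Ravichandran, Chinnathambi, Rajasekar and Lai [1] computed the Melnikov thresholds of the double-well Duffing oscillator for six shapes and found the square wave to have the lowest. The shape has also been designed so as to advance or delay chaos [2–4]. The Melnikov criterion, however, is only a sufficient condition for chaos, and it concerns only the hilltop saddle. Modulated resonant forces are known to produce chaos in weakly nonlinear motion near the bottom of a well [5–7].

In the other direction, Ghisi, Gobbino and Haraux [8] proved that a sufficiently small bounded force leaves only three asymptotic regimes. For the single-well equation, Haraux [9] obtained an explicit smallness condition of order $\alpha^{3/2}$ and noted that its sharpness was unknown. Here we close the gap between the two kinds of result for weak damping, including the constant.

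We consider

$$\dot x=y,\qquad \dot y=x-x^3-\alpha y+F(t),\tag{1}$$

where $F$ is bounded and measurable, with amplitude $\|F\|=\operatorname{ess\,sup}|F|$. For the restoring force $\omega_0^2x-\beta x^3$, rescaling multiplies the thresholds found below by $\omega_0^{3/2}\beta^{-1/2}$.

We call (1) *regular* if there are three solutions such that every solution is asymptotic to one of them as $t\to\infty$, and if these can be chosen $T$-periodic whenever $F$ is $T$-periodic. A *horseshoe* is a hyperbolic set on which an iterate of the Poincaré map is conjugate to the full shift on two symbols. A *strange attractor* is a compact invariant set that has a basin with nonempty interior and a dense orbit with a positive Lyapunov exponent. A regular system has neither.

**Theorem 1.** *Let $f_c(\alpha)$ be the infimum of $\|F\|$ over all periodic forces for which (1) has a horseshoe. Then*

$$\lim_{\alpha\to0}\frac{f_c(\alpha)}{\alpha^{3/2}}=\frac{\pi}{3}\Big(\frac23\Big)^{1/4}=0.946\ldots\tag{2}$$

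*The limit is the same if "has a horseshoe" is replaced by "has a strange attractor" or by "is not regular".*

For comparison, the Melnikov function of [1] is $-\frac43\alpha+\int y_h(t)F(t+t_0)\,dt$, where the homoclinic velocity $y_h$ satisfies $\int|y_h|\,dt=2\sqrt2$. It has no zero, for any shape, when $\|F\|<\sqrt2\,\alpha/3$ (cf. [10]).

In Section 2 we reduce (1) to an amplitude equation, uniformly in the force, and find a norm in which that equation contracts. In Section 3 we prove Theorem 1 and obtain thresholds for the six shapes of [1]. Section 4 treats a second force, and Section 5 concludes.

## 2. Calculation of the amplitude equation and a contracting norm

### 2.1. The resonant part of the force

Put $\ell=\alpha^{-1/2}$ and

$$I(t,h)=\int_t^{t+h}F(t')e^{i\sqrt2t'}dt',\qquad \rho(F)=\frac2\ell\,\sup_{t\in\mathbb R,\ 0\le h\le\ell}|I(t,h)|.$$

The seminorm $\rho$ measures the part of $F$ near the frequency $\sqrt2$ of small oscillations in a well. Since $\int_t^{t+h}|\cos(\sqrt2t'+\phi)|\,dt'\le 2h/\pi+\sqrt2$ for every $\phi$,

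$$\rho(F)\le\Big(\frac4\pi+2\sqrt{2\alpha}\Big)\|F\|.\tag{3}$$

We shall use the constants

$$\kappa=\frac{3}{2\sqrt2},\qquad U_c=\Big(\frac{8}{3\sqrt3}\Big)^{1/2},\qquad k=\frac{U_c}{\sqrt\kappa}=\frac43\Big(\frac23\Big)^{1/4}.$$

The number $k\alpha^{3/2}$ is the classical critical amplitude for the jump phenomenon under a steady sine force [11, §29]. The limit in (2) equals $\pi k/4$.

### 2.2. The amplitude equation

In one degree of freedom the Birkhoff normal form at a centre converges [12]. Hence near $(1,0)$ there is a real-analytic coordinate

$$Z=x-1+iy/\sqrt2+\text{higher-order terms}$$

in which the undamped, unforced motion is $\dot Z=-i\nu(|Z|^2)Z$, with $\nu$ real.

The displacement $\xi=x-1$ satisfies $\ddot\xi+2\xi+3\xi^2+\xi^3=0$. The standard frequency correction [11, §28] gives

$$\nu=\sqrt2+\Big(\frac{3}{8\sqrt2}-\frac{45}{24\sqrt2}\Big)|Z|^2+O(|Z|^4)=\sqrt2-\kappa|Z|^2+O(|Z|^4).$$

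Write $N(Z)=i(\sqrt2-\nu(|Z|^2))Z$. Then (1) becomes $\dot Z=-i\sqrt2Z+J$, where

$$J=N(Z)-\frac\alpha2(Z-\bar Z)+\frac{i}{\sqrt2}F+\alpha R_2(Z)+FR_1(Z).$$

Here $R_1$ and $R_2$ are fixed real-analytic functions vanishing at $0$ to orders 1 and 2.

**Lemma 1.** *Fix $K,M>0$ and an integer $j\ge1$. Suppose that $\alpha$ is small, $\sqrt\alpha\le\delta\le1$, $\|F\|\le\delta\alpha$ and $\rho(F)\le K\alpha^{3/2}$. On a fixed neighbourhood of $(1,0)$ there is a change of variables*

$$W=Z+\frac{i\alpha}{4\sqrt2}\bar Z-n(t),\qquad z=\sqrt{2\kappa/\alpha}\;e^{i\sqrt2t}\,W,\qquad \tau=\alpha t/2,\tag{4}$$

*with $|n|\le K\alpha$, that transforms (1) into*

$$z'=-z+i|z|^2z+u(\tau)+R(z,\tau),\qquad u=\frac{2i\sqrt\kappa}{\alpha^{3/2}}\,\frac{I(t,\ell)}{\ell}.\tag{5}$$

*The prime denotes $d/d\tau$. We have $|u|\le\sqrt\kappa\,\rho(F)\alpha^{-3/2}$, and the $C^j$ norm of $R(\cdot,\tau)$ on $|z|\le M$ is at most $C\delta$. On the whole neighbourhood,*

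$$|z|'\le-|z|+|u|+C\delta+C(\delta+|W|)|z|.\tag{6}$$

*The constant $C$ depends only on $K$, $M$ and $j$.*

*Proof.* Take

$$n(t)=-\frac{i}{\sqrt2\,\ell}\,e^{-i\sqrt2t}\int_0^\ell I(t,h)\,dh .$$

Then $|n|\le\ell\rho(F)\le K\alpha$, and

$$\dot n=-i\sqrt2\,n+\frac i{\sqrt2}F-\frac{i}{\sqrt2\,\ell}I(t,\ell)e^{-i\sqrt2t}.$$

On differentiating $W$, the terms $\alpha\bar Z/2$ and $iF/\sqrt2$ in $J$ cancel. We obtain

$$\dot W=-i\sqrt2W-\frac\alpha2W+N(W)+\frac{i}{\sqrt2\,\ell}I(t,\ell)e^{-i\sqrt2t}+\mathcal E,\tag{7}$$

$$\mathcal E=N(Z)-N(W)-\frac\alpha2(Z-W)+\alpha R_2(Z)+FR_1(Z)+\frac{i\alpha}{4\sqrt2}\bar J .$$

The difference $Z-W$ is a real-affine function of $W$ with coefficients $O(\alpha)$. So each $W$-derivative of $\mathcal E$ is $O(\alpha)$. At $W=0$ we have $Z=O(\alpha)$, whence $\mathcal E=O(\alpha^2)$ and $D\mathcal E=O(\delta\alpha)$ there. Therefore

$$|\mathcal E|\le C\alpha(\alpha+\delta|W|+|W|^2),\qquad |D\mathcal E|\le C\alpha(\delta+|W|).$$

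Rescaling (7) gives (5), with

$$R=2\sqrt{2\kappa}\,\alpha^{-3/2}e^{i\sqrt2t}\big[\mathcal E+N(W)-i\kappa|W|^2W\big].$$

On $|z|\le M$ we have $W=O(\sqrt\alpha)$, and each $z$-derivative contributes a factor $O(\sqrt\alpha)$. Also $N(W)-i\kappa|W|^2W$ vanishes to order 5. This proves the bound on $R$. Finally, (6) follows from (7) because $iW$ and $N(W)$ are orthogonal to $W$. ∎

### 2.3. The contracting norm

The next lemma is the central step. It shows that no modulation of $u$ can destabilize the response below the level $U_c$ at which a steady detuned drive first does so. We measure tangent vectors in a state-dependent, non-quadratic way, following the general idea of Finsler–Lyapunov functions [13].

**Lemma 2.** *Let $U<U_c$ and $D=\{|z|\le U_c\}$. Suppose that $|u|\le U$ in (5), and that the $C^1$ norm of $R(\cdot,\tau)$ on $D$ is below a sufficiently small constant depending only on $U$. Then $D$ is forward invariant, and any two solutions in $D$ approach each other exponentially.*

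*Proof.* Invariance follows from $|z|'\le-|z|+U+|R|$.

First let $R=0$. A nonzero tangent vector $w=|w|e^{i\chi}$ satisfies $w'=-w+2i|z|^2w+iz^2\bar w$. Writing $\zeta=ze^{-i\chi}=p-iq$, we find

$$(\ln|w|)'=-1+2pq,\qquad \chi'=3p^2+q^2,\qquad \zeta'=-\zeta-2ip^2\zeta+ue^{-i\chi}.$$

Put $p=\frac{\sqrt3}4U_cP$, $q=\frac34U_cQ$ and $ue^{-i\chi}=U_c(v_1-iv_2)$. Then

$$(\ln|w|)'=-1+PQ,\qquad P'=-P-P^2Q+\frac{4v_1}{\sqrt3},\qquad Q'=-Q+\frac{P^3}3+\frac{4v_2}3,$$

and $D$ becomes $P^2+3Q^2\le16/3$. Define

$$\mathcal N=\ln|w|+\tfrac14(P^2+Q^2).$$

Direct differentiation gives

$$\begin{aligned}-6\mathcal N'&=6-6PQ+3P^2+3Q^2+2P^3Q-4(\sqrt3Pv_1+Qv_2)\\&=4(1-v_1^2-v_2^2)+(\sqrt3P-2v_1)^2+(Q-2v_2)^2+2H,\end{aligned}\tag{8}$$

where $H=1+Q^2+Q(P^3-3P)$.

If $|P|\le2$, then $|P^3-3P|\le2$, so $H\ge(1-|Q|)^2\ge0$.

If $|P|>2$, then $(\sqrt3P-2v_1)^2\ge(2\sqrt3-2)^2>2$. On $D$ we also have

$$Q^2(P^3-3P)^2\le\frac{P^2}{3}\,(P^2-3)^2\Big(\frac{16}3-P^2\Big)\le\frac{16}{9}\cdot\frac4{27}\Big(\frac73\Big)^3<4,$$

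so $2H>-2$.

In both cases (8) yields

$$\mathcal N'\le-\tfrac23\big(1-U^2/U_c^2\big).$$

A remainder $R$ changes each of $(\ln|w|)'$, $\chi'$, $P'$ and $Q'$ by $O(\|R\|_{C^1})$. Thus $\mathcal N'$ stays below a negative constant when $R$ is small. Since $0\le\mathcal N-\ln|w|\le4/3$ on $D$, all tangent vectors decay exponentially, with uniform constants. Applying this along the segment joining two points of $D$ completes the proof. ∎

## 3. Horseshoe chaos and strange attractors

### 3.1. Regular motion below the threshold

We first exclude lasting motion away from the three equilibria. As in [8, 9], we use an energy with a cross term.

**Lemma 3.** *There are constants $\delta_0,C>0$ such that the following holds when $\alpha\le1$, $\delta\le\delta_0$ and $\|F\|\le\delta\alpha$. Equation (1) has a solution $x_0$ with $|x_0|+|\dot x_0|\le C\|F\|$, which is $T$-periodic if $F$ is. Every solution either is asymptotic to $x_0$, or eventually stays within $C\delta$ of one of the points $(\pm1,0)$.*

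*Proof.* On bounded functions, the inverse of $1-\alpha\,d/dt-d^2/dt^2$ is convolution with a positive kernel $\Gamma$ of integral 1. Its derivative is integrable, uniformly for $\alpha\le1$. The map $x\mapsto\Gamma*(x^3-F)$ is a contraction of the ball $\|x\|\le2\|F\|$. Its unique fixed point is the required $x_0$.

For any solution put $\xi=x-x_0$ and $v=\dot\xi$. Then $\dot v=\xi-\xi^3-\alpha v+\tilde F$, where

$$\tilde F=-3x_0\xi^2-3x_0^2\xi,\qquad \tilde F^2\le72\,\delta^2\alpha^2\xi^2(1+\xi^2).$$

Set

$$\psi=\frac{\xi^2-1}{\xi^2+1},\qquad g=\xi\psi,\qquad E=\frac{v^2}2+\frac{(\xi^2-1)^2}4,\qquad V=E+\frac\alpha4gv .$$

Since $|g|\le|\xi^2-1|/2$, we have $\frac34E\le V\le\frac54E$. Also $dg/d\xi\le5/4$ and $g(\xi^3-\xi)=\xi^2(1+\xi^2)\psi^2\ge g^2$. Now

$$\dot V=-\alpha v^2+\tilde Fv+\frac\alpha4\Big[\frac{dg}{d\xi}v^2-g(\xi^3-\xi)-\alpha gv+g\tilde F\Big].$$

We use $|\tilde Fv|\le\alpha v^2/4+\tilde F^2/\alpha$, $|gv|\le v^2+g^2/4$ and $|g\tilde F|\le\tilde F^2+g^2/4$. These give

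$$\dot V\le-\frac\alpha8\Lambda,\qquad \Lambda=v^2+\xi^2(1+\xi^2)(\psi^2-720\delta^2).$$

For small $\delta$, the set $\{\Lambda\le0\}$ consists of the origin and of points within $O(\delta)$ of $(\pm1,0)$. At the latter points $V<C_1\delta^2$, for an absolute constant $C_1$. Take $\delta_0$ so small that $C_1\delta_0^2<1/8$, and note that $V(0,0)=1/4$.

The set $\{V\le C_1\delta^2\}$ is then forward invariant and lies within $O(\delta)$ of $(\pm1,0)$. If a solution never enters it, $V$ is non-increasing, the solution is bounded, and $\Lambda\ge0$ is integrable in time. Being Lipschitz in time, $\Lambda$ tends to zero. Hence $(\xi,v)\to(0,0)$. ∎

**Theorem 2.** *For each $\epsilon\in(0,1)$ there is $\delta>0$ such that (1) is regular whenever*

$$\alpha\le\delta^2,\qquad \|F\|\le\delta\alpha,\qquad \rho(F)\le(1-\epsilon)k\alpha^{3/2}.$$

*Proof.* By Lemma 3 and the symmetry $(x,F)\mapsto(-x,-F)$, it suffices to consider solutions that eventually stay within $C\delta$ of $(1,0)$. For these, $|W|=O(\delta)$ and $|u|\le(1-\epsilon)U_c$. So (6) gives

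$$|z|'\le-|z|+(1-\epsilon)U_c+C\delta(1+|z|).$$

If $\delta$ is small, they enter $D$. By Lemmas 1 and 2, any two of them then approach each other exponentially.

If $F$ is $T$-periodic, apply this to $x(t)$ and $x(t+T)$. The Poincaré iterates form a Cauchy sequence, and their limit gives the required $T$-periodic solution. ∎

### 3.2. Chaotic motion above the threshold

A *shape* is a piecewise continuous $2\pi$-periodic function $s$ with $\|s\|=1$ and

$$\hat s=\frac1\pi\int_0^{2\pi}s(\theta)e^{i\theta}d\theta\ne0 .$$

Thus $b=|\hat s|$ is the amplitude of its first harmonic. An *envelope* is a continuous complex function $a(\tau)$ that vanishes outside an interval $[0,L]$ and satisfies $|a|\le1$. A *burst* is the force

$$F(t)=f\,|a(\tau)|\;s\big(\sqrt2\,t-\arg a(\tau)\big),\qquad\tau=\alpha t/2 .$$

A *train* repeats the burst with a period $T\ge2L/\alpha$.

Over a time $\ell$, the variable $\tau$ changes by only $\sqrt\alpha/2$, while the number of carrier cycles tends to infinity. Hence, for a burst,

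$$\frac2\ell I(t,h)=f\Big[\frac h\ell\,\hat s\,a(\tau)+o(1)\Big]\qquad(\alpha\to0),\tag{9}$$

uniformly in $t$ and $0\le h\le\ell$. Since $a$ vanishes at both ends, every train satisfies $\rho(F)\le f(b+o(1))$.

We need two facts about perturbations of the logistic family

$$\mathcal Q_m(X,Y)=\big(X(m-X),\,0\big).$$

**(H)** Every diffeomorphism sufficiently $C^1$-close to $\mathcal Q_6$ on $[-1,7]\times[-1,1]$ has a horseshoe. Indeed, the two intervals $\sqrt2\le|X-3|\le\sqrt{10}$ are interior to $[-1,7]$. The function $X(6-X)$ maps each onto $[-1,7]$ with slope at least $2\sqrt2$ in modulus. The Conley–Moser strip and cone conditions [14] therefore hold for nearby diffeomorphisms.

**(SA)** There are an integer $j$ and a compact box of $(m,X,Y)$ with the following property. Every smooth family of diffeomorphisms sufficiently $C^j$-close to $\mathcal Q_m$ on this box has a strange attractor for a set of $m$ near 4 of positive Lebesgue measure. This is the Mora–Viana theorem on Hénon-like families [15], in the form given in [16]. It is usually stated for $1-cx^2$, to which $X(m-X)$ is affinely conjugate with $c=m(m-2)/4$.

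**Theorem 3.** *Fix a shape $s$ and let $f=K\alpha^{3/2}$.*

*(a) If $K<k/b$, then for each envelope and all sufficiently small $\alpha$, every train makes (1) regular.*

*(b) If $K>k/b$, there is an envelope with the following property for all sufficiently small $\alpha$. The train produces a horseshoe for an interval of periods $T$, and a strange attractor for a set of periods of positive measure. These periods are $2L/\alpha+O(1)$.*

*Proof.* Part (a) follows from (9) and Theorem 2. For (b), put $U=\sqrt\kappa\,Kb>U_c$. We first work with

$$z'=-z+i|z|^2z+u(\tau),\qquad |u|\le U.\tag{10}$$

This equation is invariant under simultaneous rotation of $z$ and $u$.

*Step 1: a saddle.* For a smooth real function $r(\tau)$ and $\vartheta'=\frac32r^2$, the path $z=re^{i\vartheta}$ solves (10) with

$$u=\big(r'+r+\tfrac i2r^3\big)e^{i\vartheta}.$$

At $r^2=2/\sqrt3$ we have $r^2+r^6/4=U_c^2$. We can therefore choose $r_0>0$ with

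$$r_0^2>2/\sqrt3,\qquad r_0^2+r_0^6/4<U^2,\qquad \sqrt3\,r_0^2\ \text{irrational}.$$

Let $r$ rise smoothly from $0$ to $r_0$, stay at $r_0$ for a time $S$, and fall smoothly to $0$. Fix the rise and fall, independently of $S$, so slow that $|u|<U$.

On the plateau, (10) is autonomous in the frame rotating at the rate $\Delta=\frac32r_0^2$. Call its flow $\Phi^\tau$. The point $r_0$ is an equilibrium, with linearization $w'=-w+\frac i2r_0^2w+ir_0^2\bar w$ and eigenvalues

$$\lambda_\pm=-1\pm\tfrac{\sqrt3}2r_0^2 .$$

They have opposite signs and an irrational ratio, so there are no resonances. Sternberg's theorem [17] then provides smooth local coordinates in which

$$\Phi^\tau(\xi,\eta)=(e^{\lambda_+\tau}\xi,\;e^{\lambda_-\tau}\eta).$$

Let $A$ be the solution map of the rise, with $\vartheta=0$ at its end. Let $B$ be that of the fall, with $\vartheta=0$ at its start. Then $A(0)=r_0$ and $B(r_0)=0$. By rotation invariance, the map of the whole burst is $e^{i\Delta S}B\circ\Phi^S\circ A$.

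*Step 2: bending the unstable manifold.* The curve $\gamma(\xi)=B(\xi,0)$ passes through $0$. We claim that its curvature there can be made nonzero.

Suppose it is zero. Rotate so that the tangent is $1$, and parametrize by arc length. Append to the fall the path $z=d\,h(\tau)$, $0\le\tau\le1$, where $h\ge0$ is a nonzero smooth function supported in $(0,1)$ and $d>0$ is small. This needs only $u=O(d)$.

The first two derivatives $w_1,w_2$ of the transported curve start at $1$ and $0$. They satisfy

$$w_1'=-w_1+O(d^2),\qquad w_2'=-w_2+id\,h\,(2w_1^2+4|w_1|^2)+O(d^2).$$

Thus

$$w_1(1)=e^{-1}+O(d^2),\qquad w_2(1)=6id\,e^{-1}\int_0^1he^{-\tau}d\tau+O(d^2).$$

These are not parallel for small $d$. Including this piece in $B$ proves the claim.

*Step 3: a fold.* Let $G_\theta=A\circ(e^{i\theta}B)$. This map fixes the saddle for every $\theta$. Write $(g_1,g_2)$ for its components in the coordinates $(\xi,\eta)$, and put $\Xi=\xi\circ A$. Then $g_1(\theta,\xi,0)=\Xi(e^{i\theta}\gamma(\xi))$. At the saddle,

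$$\partial_\xi g_1=D\Xi[e^{i\theta}\gamma_\xi],\qquad \partial_\xi^2g_1=D^2\Xi[e^{i\theta}\gamma_\xi,e^{i\theta}\gamma_\xi]+D\Xi[e^{i\theta}\gamma_{\xi\xi}].$$

The first expression is a nonzero sinusoid in $\theta$, with two simple zeros a distance $\pi$ apart. The $D^2\Xi$ term has the same value at both zeros. The last term has opposite values at them, and these are nonzero by Step 2. So $\partial^2_\xi g_1\neq0$ at one of the zeros, say $\theta_0$.

With $\mu=\theta-\theta_0$, we obtain

$$g_1=\xi\big[c_1\mu+c_2\xi+O(\mu^2+\xi^2)\big]+O(\eta),\qquad g_2=O(|\xi|+|\eta|),$$

where $c_1c_2\ne0$ and the remainders are smooth Taylor remainders.

*Step 4: rescaling.* We rescale as in the theory of homoclinic tangencies [18]. Put $\sigma=e^{\lambda_+S}$, so that $e^{\lambda_-S}=e^{-2S}/\sigma$, and set

$$\mu=\frac{m}{c_1\sigma},\qquad\xi=-\frac{X}{c_2\sigma},\qquad\eta=\frac{e^{-S}Y}{\sigma^2}.$$

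For bounded $(m,X,Y)$ we have $g_1=O(\sigma^{-2})$ and $g_2=O(\sigma^{-1})$. The orbit therefore stays in the linearizing chart throughout the plateau. In the new variables, $\Phi^S\circ G_\theta$ becomes

$$(X,Y)\longmapsto\big(X(m-X),\,0\big)+O(\sigma^{-1}+e^{-S}).$$

The error bound holds for derivatives of each fixed order, on compact sets of $(m,X,Y)$.

Fix $S$ so large that this family lies in the interior of the neighbourhoods required by (H) and (SA). This fixes a smooth control $u_*$ on an interval $[0,L]$, vanishing at both ends.

*Step 5: return to (1).* Take the envelope $a=u_*/(i\sqrt\kappa K\hat s)$, which satisfies $|a|\le1$. Let $t_1$ be the least multiple of $\sqrt2\pi$ that is at least $2L/\alpha$. Take the period $T=t_1+t_2$, where $t_2>0$ is a pause. We express the Poincaré map in the coordinate $\tilde z=\sqrt{2\kappa/\alpha}\,Z$.

Apply Lemma 1 to a single burst, with $\delta=O(\sqrt\alpha)$. As $\alpha\to0$, the function $u$ in (5) tends uniformly to $u_*$ by (9), and $R\to0$ in $C^j$ on bounded sets. By (4), the change from $\tilde z$ to $z$ tends to the identity at $t=0$ and at $t=t_1$. Gronwall's inequality, applied to (5) and its variational equations, shows that the burst map converges in $C^j$ to that of (10).

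During the pause the equation is autonomous. Its vector field is $-i\sqrt2\,\tilde z+O(\alpha)$ in $C^j$. Hence the Poincaré map from time $-t_2$ to time $t_1$ converges to

$$\tilde z\longmapsto e^{i\Delta S}B\circ\Phi^S\circ A\big(e^{-i\sqrt2\,t_2}\tilde z\big),$$

in $C^j$ on compact sets of $(t_2,\tilde z)$.

Conjugation by the fixed map $e^{i\Delta S}B$ turns this limit into $\Phi^S\circ G_\theta$, with $\theta=\Delta S-\sqrt2\,t_2$ modulo $2\pi$. Thus $m$ is a nonconstant affine function of $t_2$ on a fixed interval of positive pauses. For small $\alpha$, facts (H) and (SA) apply to the Poincaré maps of (1). ∎

### 3.3. Threshold values

*Proof of Theorem 1.* Let $K<\pi k/4$. By (3) and Theorem 2, for small $\alpha$ every force with $\|F\|\le K\alpha^{3/2}$ makes (1) regular. If $K>\pi k/4$, apply Theorem 3(b) to the square wave, for which $b=4/\pi$. It gives horseshoes and strange attractors with $\|F\|\le K\alpha^{3/2}$. ∎

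Table 1 lists the thresholds of Theorem 3 for the six shapes considered in [1].

**Table 1.** Threshold values of $f/\alpha^{3/2}$ for trains of bursts, as $\alpha\to0$.

| Shape | $b$ | $k/b$ |
|---|---|---|
| Sine wave | $1$ | $1.205$ |
| Square wave | $4/\pi$ | $0.946$ |
| Symmetric saw-tooth wave | $8/\pi^2$ | $1.486$ |
| Asymmetric saw-tooth wave | $2/\pi$ | $1.892$ |
| Rectified sine wave | $1/2$ | $2.410$ |
| Modulus of sine wave | $4/(3\pi)$ | $2.839$ |

The proof also covers the single-well equation $\ddot x+\alpha\dot x+x+x^3=F$. For

$$V=\tfrac12y^2+\tfrac12x^2+\tfrac14x^4+\tfrac\alpha4xy,$$

the estimates used in Lemma 3 give $\dot V\le-\frac\alpha8(y^2+x^2+x^4)+\frac{5}{4\alpha}F^2$. So every solution ends within $O(\delta)$ of the origin.

The frequency there is $1+\frac38|Z|^2+O(|Z|^4)$. In Section 2.2 we replace the frequency $\sqrt2$ by $1$, scale with $3/8$ in place of $\kappa$, and take complex conjugates. This again gives (5), now with $|u|\le\frac{\sqrt3}2\rho(F)\alpha^{-3/2}$, where $\rho$ is taken at frequency 1. The remaining arguments are unchanged. The threshold between mutual convergence of all solutions and possible chaos is therefore

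$$\frac\pi3\Big(\frac43\Big)^{1/4}\alpha^{3/2}(1+o(1))\approx1.125\,\alpha^{3/2}.$$

The sufficient condition of [9, Corollary 3.2] is $\|F\|<\alpha^{3/2}/\sqrt6\approx0.408\,\alpha^{3/2}$. This answers the sharpness question of [9] for the cubic equation at weak damping: the exponent is optimal, and the best constant is the one above.

## 4. Effect of a second periodic force

Now let the force be $F+G$. Theorem 2 does not require periodicity, so the two periods may be incommensurate.

Suppose that $G$ has a fixed period $T_2$ and that none of its harmonics has frequency $\sqrt2$, that is, $\sin(T_2/\sqrt2)\ne0$. Summing the geometric series formed by the complete periods in $I(t,h)$ gives

$$\rho(G)\le2T_2\Big(1+\frac1{|\sin(T_2/\sqrt2)|}\Big)\sqrt\alpha\,\|G\| .$$

Since $\rho(F+G)\le\rho(F)+\rho(G)$, inequality (3) and Theorem 2 give the following.

**Corollary 4.** *For such a $T_2$ and each $\epsilon\in(0,1)$, there is $\delta>0$ such that, for small $\alpha$, the oscillator driven by $F+G$ is regular whenever*

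$$\|F\|\le(1-\epsilon)\frac{\pi k}4\alpha^{3/2},\qquad\|G\|\le\delta\alpha .$$

A non-resonant second force thus cannot lower the threshold, even when it exceeds the first force by a factor of order $\alpha^{-1/2}$. Taking $F=0$ shows that a force of fixed non-resonant period needs an amplitude at least of the Melnikov order $\alpha$ to produce chaos.

A second force with little resonant content cannot remove the horseshoe of Theorem 3 either. Let $G$ share the period of the train, with $\|G\|\le\delta\alpha$ and $\rho(G)\le\delta\alpha^{3/2}$. Lemma 1, applied to $F+G$, shows that the rescaled Poincaré map changes by $O(\delta)+o(1)$ in $C^1$. So (H) still applies when $\delta$ and $\alpha$ are small.

Finally, consider two sine waves. Direct integration gives $\rho(f\sin(\omega t+\phi))\le(1+\sqrt{2\alpha})|f|$ for all $\omega\ge0$. Fix $K<k$. For small $\alpha$, the force $f\sin\omega t+g\sin(\Omega t+\phi)$ makes (1) regular, for all frequencies and phases, if $|f|+|g|\le K\alpha^{3/2}$. When $\Omega=\omega$, it is enough that

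$$f^2+2fg\cos\phi+g^2\le K^2\alpha^3 .$$

This has the same form as the suppression condition of [1], but it excludes every horseshoe in the phase plane.

## 5. Conclusion

We have found the least amplitude at which a periodic force can make the weakly damped double-well Duffing oscillator chaotic. To leading order it is $\pi/4$ times the critical amplitude of the jump phenomenon, and square-wave bursts attain it. To the same order, the loss of regularity, the first horseshoe and the first strange attractor occur at one amplitude.

The chaos constructed here stays inside one well and uses periods of order $1/\alpha$. The result is asymptotic, and gives no threshold value at moderate damping such as the value $\alpha=0.5$ used in [1]. It remains open whether the three onsets coincide exactly at finite $\alpha$.
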